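# A short proof that Neumann resonances detect unions of equal balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christiansen proved that, in odd dimensions, an obstacle with the same Neumann resonances as a disjoint union of $m$ balls of radius $\rho$ is itself such a union. We give a short proof that does not use the scattering matrix. One integration by parts bounds the renormalized heat trace by $Ct^{-(d-1)/2}$ for all $t>0$. Together with the classical Poisson formula, this forces the two heat traces to be equal. A sum of squares then identifies the obstacle.

## 1. Introduction

Throughout, $d\ge3$ is odd. An *obstacle* is a compact $d$-dimensional submanifold $\mathcal O\subset\mathbb R^d$ with smooth boundary $\Sigma$. Neither $\mathcal O$ nor its exterior $\Omega=\mathbb R^d\setminus\mathcal O$ is assumed connected.

Let $P=-\Delta\geq 0$ be the Neumann Laplacian on $\Omega$. The resolvent $(P-\lambda^2)^{-1}:L^2_{\rm comp}\to L^2_{\rm loc}$ continues meromorphically from $\operatorname{Im}\lambda>0$ to $\mathbb C$. Its poles, repeated according to multiplicity, form the resonance set $\mathcal R_{\mathcal O}$.

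**Theorem 1** (Christiansen [4, Theorem 1.2]). *Let $\mathcal O_1$ be a disjoint union of $m$ closed balls of radius $\rho$, and let $\mathcal O_2$ be any obstacle with $\mathcal R_{\mathcal O_2}=\mathcal R_{\mathcal O_1}$. Then $\mathcal O_2$ is a disjoint union of $m$ closed balls of radius $\rho$.*

In particular, a ball is determined up to translation by its Neumann resonances.

### Previous work

Hassell and Zworski [8] proved that a ball in $\mathbb R^3$ is determined among connected obstacles by its Dirichlet resonances. Christiansen [4] then proved Theorem 1; see also the survey [5]. Hers is the only proof I know of.

Her proof uses three heat coefficients. The difficulty is the middle one, the integral of the mean curvature. It contributes to the wave trace only at time zero, where the Poisson formula for resonances does not apply. She recovers it in three steps:

1. She factorizes the determinant of the scattering matrix $S(\lambda)$ over the resonances, following [14].
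2. She uses the Petkov–Zworski formula for $S(\lambda)$ [11], the resolvent at zero energy, and a symmetry of $\det S$ to remove all but one unknown constant from the factorization.
3. She passes to the heat trace by the Birman–Krein formula.

### What is new

The contribution of this note is a simpler proof. Its main point is that the estimate

$$\int_\Omega\bigl|p_t(x,x)-(4\pi t)^{-d/2}\bigr|\,dx\le Ct^{-(d-1)/2}\qquad\text{for all }t>0$$

for the Neumann heat kernel of a connected exterior supplies the information missing from the Poisson formula. The estimate follows from Green's formula and the standard bound $p_t\le Ct^{-d/2}$.

No scattering matrix, determinant, infinite product or low-energy expansion appears in the argument. The only trace formula used is the Poisson formula at nonzero times. That is a substantial theorem, but it is older than the factorization in step 1, and it is a consequence of the results cited in steps 1 and 3 (see [14, 15]). Step 2 is not needed at all.

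The geometric part is also shorter. One sum of squares replaces two Cauchy–Schwarz inequalities and the classification of umbilic hypersurfaces, and it gives the radius directly.

The choice of the three heat coefficients, and the use of the signs in the third, are due to Christiansen. A heat trace bound valid for all times was used in resonance theory by Sá Barreto and Zworski [12], for potentials and with the exponent $1-d/2$; see [15, §3].

## 2. Classical facts

Let $\nu$ be the unit normal on $\Sigma$ pointing out of $\mathcal O$. Let $A=d\nu$ be the shape operator, $H=\operatorname{tr}A$, and $|A|^2=\operatorname{tr}A^2$. For a ball of radius $\rho$ we have $A=I/\rho$.

In this section $\Omega$ is connected. Write $p_t(x,y)$ for the kernel of $e^{-tP}$ and $g_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$ for the free heat kernel. The *renormalized heat trace* is

$$Z(t)=\int_\Omega\bigl(p_t(x,x)-g_t(0)\bigr)\,dx .$$

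Constants $C$ may depend on $\mathcal O$, but not on the time or space variables. We use four classical facts.

**(F1) Rellich's theorem** [7, Chapter 4]. There are no nonzero real resonances.

**(F2) The Nash bound** [3], [6, §2.4]. For all $t>0$ and $x,y\in\overline\Omega$,

$$0\le p_t(x,y)\le Ct^{-d/2},\qquad \int_\Omega p_t(x,y)\,dx\le1 .$$

**(F3) The Poisson formula** [1, 9, 10, 13]; see also [15, §1]. Let $P_0=-\Delta$ on $\mathbb R^d$. The *wave trace* is the even tempered distribution $w$ on $\mathbb R$ given on even Schwartz functions by

$$w(\varphi)=\int_\Omega\Bigl(\hat\varphi(\sqrt P)(x,x)-\hat\varphi(\sqrt{P_0})(x,x)\Bigr)dx,\qquad \hat\varphi(\lambda)=\int_{\mathbb R}\varphi(s)\cos(s\lambda)\,ds. \tag{1}$$

As distributions on $\mathbb R\setminus\{0\}$,

$$2w(s)=\sum_{\lambda\in\mathcal R_{\mathcal O}}e^{-i\lambda|s|}.$$

Some sources subtract the free kernel over $\mathcal O$ as well. Since $d$ is odd, this changes $w$ by a multiple of $\delta^{(d-1)}$ and does not affect the statement.

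**(F4) Heat coefficients** [2]. As $t\downarrow0$,

$$(4\pi t)^{d/2}Z(t)=\frac{\sqrt\pi}{2}\,|\Sigma|\,t^{1/2}-\frac t3\int_\Sigma H+\frac{\sqrt\pi}{192}\,t^{3/2}\int_\Sigma\bigl(13H^2+2|A|^2\bigr)+O(t^2).$$

The formulas in [2] are stated for compact manifolds with boundary. They apply here because the short-time expansion is local: one may place $\mathcal O$ in a large flat torus.

For convenience, the appendix recalls the standard reasons for (F2) and for the temperedness of $w$. Neither involves scattering theory.

## 3. The proof

**Lemma 2.** *If $\Omega$ is connected, then for all $t>0$,*

$$|Z(t)|\le\int_\Omega|p_t(x,x)-g_t(0)|\,dx\le Ct^{-(d-1)/2}.$$

*Proof.* Fix $x\in\Omega$ and put

$$F(\tau)=\int_\Omega p_\tau(x,y)\,g_{t-\tau}(y-x)\,dy,\qquad 0<\tau<t.$$

Then $F(0+)=g_t(0)$ and $F(t-)=p_t(x,x)$. The first factor $p=p_\tau(x,\cdot)$ lies in $H^2(\Omega)$ and satisfies $\partial_\nu p=0$, and the second factor $g$ is a Schwartz function. The heat equation and Green's formula therefore give

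$$F'(\tau)=\int_\Omega(g\,\Delta p-p\,\Delta g)=\int_\Sigma p\,\partial_\nu g .$$

Integrating in $\tau$ and then in $x$, we obtain

$$\int_\Omega|p_t(x,x)-g_t(0)|\,dx\le\int_0^t\!\!\int_\Sigma J(\tau,z)\,dS(z)\,d\tau, \tag{2}$$

where

$$J(\tau,z)=\int_\Omega p_\tau(x,z)\,|\nabla g_{t-\tau}(z-x)|\,dx .$$

By scaling, $\|\nabla g_u\|_\infty=Cu^{-(d+1)/2}$ and $\|\nabla g_u\|_1=Cu^{-1/2}$. So the two bounds in (F2) give

$$J\le C\tau^{-d/2}(t-\tau)^{-1/2}\qquad\text{and}\qquad J\le C(t-\tau)^{-d/2}(t-\tau)^{-1/2}.$$

One of $\tau$ and $t-\tau$ is at least $t/2$, so $J\le Ct^{-d/2}(t-\tau)^{-1/2}$. Insert this in (2) and use $\int_0^t(t-\tau)^{-1/2}d\tau=2\sqrt t$. ∎

**Proposition 3.** *If two obstacles have connected exteriors and the same resonances, then $Z_1(t)=Z_2(t)$ for all $t>0$.*

*Proof.* By (F3), $w_1-w_2$ is supported at $0$. It is therefore a finite linear combination of derivatives of $\delta$, and only even orders occur because it is even.

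Test it on $\gamma_t(s)=(4\pi t)^{-1/2}e^{-s^2/4t}$. Since $\hat\gamma_t(\lambda)=e^{-t\lambda^2}$, we have $w_i(\gamma_t)=Z_i(t)$. Since $\gamma_t^{(2j)}(0)=t^{-j-1/2}\gamma_1^{(2j)}(0)$, there are constants $b_0,\dots,b_N$ such that

$$t^{(d-1)/2}\bigl(Z_1(t)-Z_2(t)\bigr)=\sum_{j=0}^N b_j\,t^{\,d/2-1-j},\qquad t>0 .$$

The left side is bounded on $(0,\infty)$ by Lemma 2. Letting $t\to\infty$ shows that the coefficients of the positive powers vanish. Letting $t\to0$ does the same for the negative powers. No exponent is zero, because $d$ is odd. Hence every $b_j$ is zero. ∎

*Proof of Theorem 1.* The exterior $\Omega_1$ is connected, so by (F1) neither obstacle has a nonzero real resonance. A bounded component of $\Omega_2$ would have a Neumann eigenvalue $k^2>0$, and $k$ would then be a pole of the resolvent. Thus $\Omega_2$ is connected too.

By Proposition 3 and (F4), the two obstacles have the same values of

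$$|\Sigma|,\qquad\int_\Sigma H,\qquad\int_\Sigma\bigl(13H^2+2|A|^2\bigr).$$

Put $n=d-1$. The obstacles then also have the same value of

$$
\begin{aligned}
Q&=\int_\Sigma\Bigl(13\,(H-n/\rho)^2+2\,|A-I/\rho|^2\Bigr)\\
&=\int_\Sigma\bigl(13H^2+2|A|^2\bigr)-\frac{2(13n+2)}{\rho}\int_\Sigma H+\frac{n(13n+2)}{\rho^2}\,|\Sigma| .
\end{aligned}
$$

For $\mathcal O_1$ we have $Q=0$. Hence $Q=0$ for $\mathcal O_2$, which means that $d\nu=I/\rho$ on $\Sigma_2$. Equivalently, the map $z\mapsto z-\rho\,\nu(z)$ is locally constant on $\Sigma_2$.

Each component of $\Sigma_2$ therefore lies in a sphere of radius $\rho$. Being a compact hypersurface without boundary, it is the whole sphere. Disjoint spheres of equal radius bound disjoint balls. The set $\Omega_2$ is the unbounded component of $\mathbb R^d\setminus\Sigma_2$, so $\mathcal O_2$ is the union of these balls. There are exactly $m$ of them, since $|\Sigma_2|=|\Sigma_1|$. ∎

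## Appendix: two standard verifications

**The Nash bound.** Positivity and the integral bound in (F2) express the Markov property of the Neumann semigroup. By [6, Theorem 2.4.2], the bound $p_t\le Ct^{-d/2}$ for all $t>0$ is equivalent to the Sobolev inequality

$$\|f\|_{2d/(d-2)}\le C\|\nabla f\|_2,\qquad f\in H^1(\Omega).$$

To check this inequality, take a large open ball $B\supset\mathcal O$. Then $U=B\cap\Omega$ is a bounded connected smooth domain. Let $E:H^1(U)\to H^1(B)$ be a bounded extension operator, and let $a$ be the mean of $f$ on $U$. Extend $f$ across $\mathcal O$ by $a+E(f|_U-a)$. By the Poincaré inequality on $U$, the gradient of the extension has $L^2$ norm at most $C\|\nabla f\|_{L^2(\Omega)}$. Now apply the Sobolev inequality in $\mathbb R^d$.

**Temperedness of $w$.** Let $k_\varphi(x)$ be the integrand in (1), and let $\mu_x$ be the positive measure with $f(\sqrt P)(x,x)=\int f\,d\mu_x$. By (F2),

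$$\mu_x([0,\lambda])\le e\,p_{1/\lambda^2}(x,x)\le C\lambda^d,$$

and the same bound holds for $P_0$. Hence, uniformly in $x$,

$$|k_\varphi(x)|\le C\sup_{\lambda\ge0}\,(1+\lambda^{d+1})|\hat\varphi(\lambda)|\le C\bigl(\|\varphi\|_1+\|\varphi^{(d+1)}\|_1\bigr).$$

Let $r=\operatorname{dist}(x,\mathcal O)$. By finite propagation speed, $k_\varphi(x)=0$ when $\operatorname{supp}\varphi\subset(-r,r)$. Multiplying $\varphi$ by a cutoff, we may therefore replace the last bound by $C\sum_{j\le d+1}\int_{|s|\ge r-2}|\varphi^{(j)}|$. Integration in $x$ gives

$$|w(\varphi)|\le C\sum_{j\le d+1}\int_{\mathbb R}(1+|s|)^d\,|\varphi^{(j)}(s)|\,ds,$$

and the right side is a continuous seminorm on Schwartz space.

## References

1. C. Bardos, J.-C. Guillot and J. Ralston, *La relation de Poisson pour l'équation des ondes dans un ouvert non borné*, Comm. Partial Differential Equations 7 (1982), 905–958.
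2. T. P. Branson and P. B. Gilkey, *The asymptotics of the Laplacian on a manifold with boundary*, Comm. Partial Differential Equations 15 (1990), 245–272.
3. Z.-Q. Chen, R. J. Williams and Z. Zhao, *A Sobolev inequality and Neumann heat kernel estimate for unbounded domains*, Math. Res. Lett. 1 (1994), 177–184.
4. T. J. Christiansen, *Resonances and balls in obstacle scattering with Neumann boundary conditions*, Inverse Probl. Imaging 2 (2008), 335–340; arXiv:0801.0660.
5. K. Datchev and H. Hezari, *Inverse problems in spectral geometry*, in Inside Out II, MSRI Publications 60; arXiv:1108.5755.
6. E. B. Davies, *Heat Kernels and Spectral Theory*, Cambridge University Press, 1989.
7. S. Dyatlov and M. Zworski, *Mathematical Theory of Scattering Resonances*, American Mathematical Society, 2019.
8. A. Hassell and M. Zworski, *Resonant rigidity of $S^2$*, J. Funct. Anal. 169 (1999), 604–609.
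9. R. B. Melrose, *Scattering theory and the trace of the wave group*, J. Funct. Anal. 45 (1982), 29–40.
10. R. B. Melrose, *Polynomial bound on the number of scattering poles*, J. Funct. Anal. 53 (1983), 287–303.
11. V. Petkov and M. Zworski, *Semi-classical estimates on the scattering determinant*, Ann. Henri Poincaré 2 (2001), 675–711.
12. A. Sá Barreto and M. Zworski, *Existence of resonances in potential scattering*, Comm. Pure Appl. Math. 49 (1996), 1271–1280.
13. J. Sjöstrand and M. Zworski, *Lower bounds on the number of scattering poles, II*, J. Funct. Anal. 123 (1994), 336–367.
14. M. Zworski, *Poisson formulae for resonances*, Séminaire Équations aux Dérivées Partielles 1996–1997, Exp. XIII, École Polytechnique.
15. M. Zworski, *Poisson formula for resonances in even dimensions*, Asian J. Math. 2 (1998), 609–618; arXiv:math/9901093.
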